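\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Def}{Definition}[section]
\newtheorem{Theor}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sy}{\sigma_{\mathrm y}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Tr}{tr}

\begin{document}
\title{The closure of visco-plasticity under homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which macroscopic laws can be obtained by homogenization in quasistatic visco-plasticity with linear kinematic hardening, when the contrast between the phases is arbitrary. The limits are exactly the models of monotone type with a state variable in a separable Hilbert space. We also identify the closures of the associative composites, of the isotropic Norton--Hoff composites and of the rate-independent von Mises composites. The results hold for boundary value problems, where nonlocal limits appear, and for the local laws defined by periodic cell problems. Moreover, dislocation based gradient plasticity with plastic spin is the limit of composites, periodic up to a boundary layer, whose phases have neither a length scale nor a plastic spin. The proof rests on an interpolation of monotone operators by four elementary laws and on a mechanism of sliding wedges.
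\end{abstract}

\section{Introduction}

We determine the range of homogenization in small strain visco-plasticity. A homogenization theorem, such as that of Nesenenko \cite{Nes13} for dislocation based gradient visco-plasticity, starts from a microstructure and arrives at a two-scale system with infinitely many internal variables. Two questions remain after such a theorem. Which macroscopic laws can arise at all? And can the gradient term, which is postulated in the microscopic model, itself be produced by homogenizing classical plasticity? We answer both questions for composites of arbitrary contrast.

We first recall the model of \cite{NCA,NN,Nes13}. Its variables are the displacement $u$ and a trace-free, in general non-symmetric, plastic distortion $p$. Twice the stored energy is
\begin{equation}\label{energy}
\|(u,p)\|^2=\int\Big(\underbrace{\mathbb C\sym(\nabla u-p)\cdot\sym(\nabla u-p)}_{\text{elasticity}}
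+\underbrace{C_1|\sym p|^2}_{\text{hardening}}+\underbrace{C_2|\Curl p|^2}_{\text{dislocations}}\Big)dx .
\end{equation}
The plastic flow is governed by a monotone map $g$, which need not be a subdifferential. The model is called \emph{classical} if $C_2=0$ and $p$ is symmetric. For $C_2>0$ the norm \eqref{energy} controls all of $p$, by the inequality
\begin{equation}\label{korn}
\|p\|_{L^2}\le C\big(\|\sym p\|_{L^2}+\|\Curl p\|_{L^2}\big)\qquad\text{if }p\times n=0\text{ on the boundary}
\end{equation}
of Neff, Pauly and Witsch \cite{NPW}. Extension by zero shows that we need \eqref{korn} only on a ball.

\paragraph{Setting of the homogenization problem.}
We treat two settings side by side. In setting (D), $\Omega\subset\R^3$ is a bounded Lipschitz domain, and in $\Omega\times(0,T_e)$ we solve
\begin{align}
-\di\sigma&=b,\qquad \sigma=\mathbb C[x]\sym(\nabla u-p),\label{eq1}\\
\partial_tp&\in g\big(x,\dev(\sigma-C_1[x]\sym p-\Curl(C_2[x]\Curl p))\big),\label{eq2}
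\end{align}
with $p(0)=0$ and $u=0$ on $\partial\Omega$. In the gradient case we also require $p\times n=0$ on $\partial\Omega$. The \emph{response} to the load $b$ is the displacement $u$.

In setting (P) we consider the cell problem which defines the homogenized law of a classical $Y$-periodic composite, $Y=[0,1)^3$; see \cite{Suq,Alb00,Nes07}. The load $b(t)\in\mathcal S^3$ is now the mean stress. We look for $E(t)\in\mathcal S^3$ and $(u,p)$, with $u-Ey$ and $p$ periodic, such that
\begin{equation}\label{cell}
\di_y\sigma=0,\qquad\int_Y\sigma\,dy=b,
\end{equation}
and such that Hooke's law, the flow rule and the initial condition hold as above with $C_2=0$. The response is the mean strain $E$.

The coefficients $\mathbb C$, $C_1$ and, in the gradient case, $C_2$ are measurable and lie between positive bounds, which may differ from one composite to the next. The map $g(x,\cdot)$ is maximal monotone on $\mathcal S^3_0$ in the classical case and on $\mathfrak{sl}(3)$ in the gradient case. Its resolvent is measurable in $x$, and $0\in g(x,0)$. In the gradient case we assume in addition that, for some $m\in L^2(\Omega)$,
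\begin{equation}\label{growth}
|\Sigma|\le m(x)+C|q|\qquad\text{whenever }q\in g(x,\Sigma).
\end{equation}
This follows from the coercivity assumed in \cite{Nes13}, and it also admits the rate-independent von Mises rule.

An \emph{elementary composite} is a classical model with finitely many homogeneous phases, each with an isotropic elasticity tensor $\mathbb C\varepsilon=\mu\dev\varepsilon+\kappa(\Tr\varepsilon)I$. We distinguish four types, according to the flow rules of the phases:
\begin{enumerate}
\item maximal monotone rules;
\item associative rules, $g=\partial\phi$ with $\phi$ convex;
\item isotropic Norton--Hoff rules, $g(\Sigma)=\nu[\,|\Sigma|-\sy]_+^r\,\Sigma/|\Sigma|$ with $\nu,\sy,r>0$;
\item rate-independent von Mises rules, $g=\partial I_{\{|\Sigma|\le\sy\}}$ with $\sy>0$.
\end{enumerate}

Each of the problems above can be written as
\begin{equation}\label{abstract}
\dot x\in G(B^*b-x),\qquad x(0)=0,\qquad\text{response}=Bx ,
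\end{equation}
where $x$ lies in a separable Hilbert space, $B$ is bounded and linear, and $G$ is maximal monotone with $0\in G(0)$. Our main result, Theorem~\ref{Main}, states that in both settings the closures of the four types of composites consist exactly of the systems \eqref{abstract} in which, respectively,
\begin{enumerate}
\item $G$ is arbitrary;
\item $G=\partial\Phi$ with $\Phi$ convex;
\item $G=\partial\Phi$ with $\Phi$ convex and even;
\item $G=\partial I_K$ with $K=-K$ closed and convex.
\end{enumerate}
The closure is taken along sequences for which $\|B\|$ stays bounded, that is, under a uniform Korn--Poincar\'e inequality. In particular, the gradient model \eqref{eq1}--\eqref{eq2} is a limit of classical composites. Theorem~\ref{MainGrad} shows that, if its coefficients are constant, these composites can be taken $\eta$-periodic outside a boundary layer of width $O(\eta)$, with $\eta\to0$.

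The homogenization of inelastic solids goes back to Suquet \cite{Suq}. He observed that a periodic composite of generalized standard materials \cite{HN} is again such a material, with infinitely many internal variables. Convergence theorems for models of monotone type \cite{Alb98} and for rate-independent plasticity were obtained in \cite{Alb00,Nes07,MT}, for random media in \cite{HS,HNe}, and without hardening in \cite{FG14,FG26}. Gradient models were homogenized in \cite{FW,GM,Hanke,Nes13}; there the gradient term is already present on the small scale. All these works pass from a microstructure to a law. Part (a) of Theorem~\ref{Main} is an abstract form of Suquet's observation for arbitrary sequences, and it is the easy half. The converse, part (b), is the main contribution.

The closest earlier results concern static linear elasticity. Milton and Cherkaev \cite{MC} showed that every positive definite elasticity tensor can be realized by a composite of a very stiff and a very soft phase. Camar-Eddine and Seppecher \cite{CS} proved that the closure of the isotropic elastic energies consists of all non-negative, lower semicontinuous, objective quadratic functionals. Periodic structures with elastic gradient limits were constructed in \cite{PS,AS}. We know of no corresponding closure theorem for history dependent materials.

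From \cite{CS} we take the plan of reducing a law to a finite network and then embedding the network in a continuum. The representation of convex programs by networks is classical in circuit theory \cite{Dennis}. The representation of monotone operators through antisymmetric functions goes back to Krauss \cite{Krauss}. Thin layers are a standard way of producing interface laws \cite{LM}.

As in \cite{MC,CS}, the contrast of our composites tends to infinity and their geometry is designed for the purpose. We make no claim about mixtures of fixed phases. The quantity that converges is the response; the internal variables of the limit are stored in the mechanism and are not averages of the microscopic plastic strain.

\paragraph{Notation.}
We write $\mathcal S^3$ for the symmetric $3\times3$ matrices, $\mathfrak{sl}(3)$ for the trace-free ones, and $\mathcal S^3_0=\mathcal S^3\cap\mathfrak{sl}(3)$. Further, $a\odot n=\sym(a\otimes n)$, and $I_K$ is the indicator function of a convex set $K$. Hilbert spaces are real, and multivalued operators are identified with their graphs. We put $H=L^2(\Omega,\R^3)$ in setting (D) and $H=\mathcal S^3$ in setting (P). A \emph{load} is a function $b\in W^{1,1}(0,T_e;H)$ with $b(0)=0$. Rigid motions are infinitesimal ones, $x\mapsto a+\omega\times x$.

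\section{Maximal monotone operators}

We collect some facts from \cite[Chapters II, III]{Brezis}. A monotone operator $G$ on a Hilbert space is maximal if and only if $1+G$ is onto. A maximal monotone operator is a subdifferential if and only if it is cyclically monotone. Its Yosida approximation, defined by $G_\lambda(y+\lambda w)=w$ for $(y,w)\in G$, is monotone and $\lambda^{-1}$-Lipschitz.

If $0\in G(0)$ and $f\in L^1$, then $\dot y+G(y)\ni f$, $y(0)=0$ has a unique weak solution, and $\sup_t\|y_1-y_2\|\le\|f_1-f_2\|_{L^1}$. If $f\in W^{1,1}$, then $y$ is Lipschitz, the inclusion holds a.e., and $\|\dot y\|\le\|f(0)\|+\|\dot f\|_{L^1}$.

\begin{Def}\label{model}
A maximal monotone operator $G$ with $0\in G(0)$ is said to be of {\rm type 1}. It is of {\rm type 2} if it is also cyclically monotone, of {\rm type 3} if it is moreover odd, and of {\rm type 4} if, moreover, $(y,w)\in G$ implies $(y,tw)\in G$ for all $t\ge0$.

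A {\rm model of type $i$} is a triple $\fm=(X,B,G)$, where $X$ is a separable Hilbert space, $B:X\to H$ is bounded and linear, and $G$ is an operator of type $i$ on $X$. Its {\rm response} to a load $b$ is $R[b]=Bx$, where $y=B^*b-x$ solves $\dot y+G(y)\ni B^*\dot b$, $y(0)=0$.
\end{Def}

These are the four classes listed after \eqref{abstract}. Indeed, an odd subdifferential has an even potential. For type 4 we have $0\in G(y')$ for every $y'\in D(G)$. Hence $G\subset\partial I_K$ with $K=\overline{D(G)}$, and equality holds by maximality.

The contraction property gives
\begin{equation}\label{lip}
\sup_t\|R[b_1]-R[b_2]\|\le2\|B\|^2\|\dot b_1-\dot b_2\|_{L^1}.
\end{equation}
Let $b$ be smooth, and let $y^\lambda$ solve the equation with $G_\lambda$ in place of $G$. Put $f=B^*\dot b$, $w=f-\dot y$ and $w^\lambda=G_\lambda y^\lambda$. Since $w^\lambda\in G(y^\lambda-\lambda w^\lambda)$, monotonicity yields
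\[
\tfrac12\tfrac d{dt}\|y^\lambda-y\|^2\le-\lambda(w^\lambda-w,w^\lambda)\le\tfrac\lambda4\|w\|^2 .
\]
Therefore, with a constant depending only on $b$ and $T_e$,
\begin{equation}\label{yos}
\sup_t\|y^\lambda-y\|\le C_b\|B\|\sqrt\lambda .
\end{equation}

\paragraph{The equations of plasticity as models.}
In setting (D) let $X=H^1_0(\Omega,\R^3)\times Z$, with the norm \eqref{energy}, and let $B(u,p)=u$. In the classical case $Z=L^2(\Omega,\mathcal S^3_0)$. In the gradient case $Z$ consists of the trace-free fields with $p,\Curl p\in L^2$ and $p\times n=0$. In setting (P) let $X$ consist of the pairs $(u,p)$ with $u-Ey\in H^1_{per}$ for some $E\in\mathcal S^3$, $\int_Yu=0$ and $p\in L^2(Y,\mathcal S^3_0)$, and let $B(u,p)=E$. These spaces are complete by Korn's inequality and \eqref{korn}.

We declare that $(y,(v,q))\in G$ if there is $\Sigma\in L^2$ such that
\begin{equation}\label{defG}
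q\in g(x,\Sigma)\ \text{ a.e.},\qquad (y,(v',q'))_X=\int\Sigma\cdot q'\,dx\quad\text{for all }(v',q')\in X .
\end{equation}
Then \eqref{abstract} is the weak form of \eqref{eq1}--\eqref{eq2}, respectively of the cell problem.

The pointwise extension of $g^{-1}$ to $L^2$ is maximal monotone. In the classical case this gives the maximality of $G$, since \eqref{energy} is equivalent to the product norm. In the gradient case the extension is defined on all of $L^2$ by \eqref{growth}. Its composition with the bounded map $(v,q)\mapsto q$ and with the adjoint of this map is therefore maximal monotone \cite[Section 25.1]{BC}. If $g(x,\cdot)$ is of type $i$ for a.e.\ $x$, then so is $G$.

\paragraph{Convergence of models.}
\begin{Def}
We write $\fm_n\to\fm$ if $\limsup\|B_n\|\le\|B\|$ and $R_n[b]\to R[b]$ in $C([0,T_e];H)$ for every load. We write $\fm_n\rightharpoonup\fm$ if $\sup\|B_n\|<\infty$ and $R_n[b](t)\rightharpoonup R[b](t)$ in $H$ for every load and every $t$.
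\end{Def}
By \eqref{lip} it suffices to test a countable dense set of smooth loads. Hence iterated limits for $\to$ can be replaced by a diagonal sequence. The following criterion is a version of the nonlinear Trotter--Kato theorem \cite{BP}.

\begin{Theor}\label{crit}
Let $\limsup\|B_n\|\le\|B\|$, and let $I_n:X\to X_n$ be uniformly bounded linear maps such that
\begin{itemize}
\item[(a)] $B_nI_nx\to Bx$ and $\|B_n^*f-I_nB^*f\|\to0$ for all $x\in X$ and $f\in H$;
\item[(b)] for every $(y,w)$ in a dense subset of $G$ there are $(y_n,w_n)\in G_n$ with $\|y_n-I_ny\|+\|w_n-I_nw\|\to0$.
\end{itemize}
Then $\fm_n\to\fm$.
\end{Theor}
\begin{proof}
Fix $\lambda>0$. Since $(G_n)_\lambda(y_n+\lambda w_n)=w_n$, condition (b) gives
\[
\|(G_n)_\lambda I_nz-I_nG_\lambda z\|\to0
\]
for a dense set of points $z=y+\lambda w$. By the Lipschitz bound this holds for all $z$.

Let $b$ be smooth. By (a) and dominated convergence, $I_ny^\lambda$ solves the equation for $y_n^\lambda$ up to an error which tends to zero in $L^1(0,T_e;X_n)$. Thus $\sup_t\|y_n^\lambda-I_ny^\lambda\|\to0$. Letting $\lambda\to0$ and using \eqref{yos} and (a), we obtain $\sup_t\|x_n-I_nx\|\to0$. Finally, $B_nI_n\to B$ uniformly on the compact set $x([0,T_e])$.
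\end{proof}

\begin{Rem}\label{change}
Keep $\mathbb C$, $C_1$ and the phases of an elementary composite fixed, and replace the flow rule $g$ of each phase by rules $g_n$ whose resolvents converge pointwise to that of $g$. Then the models converge. Indeed, take $I_n=1$ and replace $(\Sigma,q)$ in \eqref{defG} by $\Sigma_n=(1+g_n)^{-1}(\Sigma+q)$ and $q_n=\Sigma+q-\Sigma_n$. These converge in $L^2$ by dominated convergence.
\end{Rem}

\begin{Theor}\label{compact}
Every sequence of models of type $i$ with $\sup\|B_n\|<\infty$ has a subsequence such that $\fm_n\rightharpoonup\fm$, where $\fm$ is a model of type $i$.
\end{Theor}
\begin{proof}
For smooth $b$ the functions $R_n[b]$ are uniformly Lipschitz in $t$. By \eqref{lip} and separability we may pass to a subsequence along which $R_n[b](t)$ converges weakly for all $b$ and $t$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $\hat X$ be the Hilbert space of bounded sequences $[x_n]$, $x_n\in X_n$, with the scalar product $\lim_{\mathcal U}(x_n,x_n')$ and modulo null sequences \cite{Hein}. Define $\hat B$ by $\hat B^*f=[B_n^*f]$. Let $\hat G$ consist of the pairs $([y_n],[w_n])$ with $(y_n,w_n)\in G_n$ bounded.

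The resolvents of $G_n$ are contractions which fix $0$, so $1+\hat G$ is onto. Monotonicity and the other properties in Definition~\ref{model} pass to $\hat G$. Moreover, $\hat G_\lambda[z_n]=[(G_n)_\lambda z_n]$.

For smooth $b$ and fixed $\lambda$, the derivatives $\dot y_n^\lambda$ are uniformly bounded and uniformly Lipschitz. Hence $[y_n^\lambda(t)]$ solves the regularized equation in $\hat X$. By \eqref{yos}, the solution of \eqref{abstract} in $\hat X$ is $[x_n(t)]$. Its response is the weak limit of $R_n[b](t)$. By \eqref{lip} this extends to all loads.

It remains to make the space separable. Start from the range of $\hat B^*$, repeatedly adjoin the image under $(1+\hat G)^{-1}$ and take the closed span. The closure $X$ of the union is separable and invariant under this resolvent. The restriction $G=\hat G\cap(X\times X)$ is therefore maximal and of type $i$. By uniqueness, $(X,\hat B|_X,G)$ has the same response.
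\end{proof}

\paragraph{Interpolation by elementary operators.}
An \emph{element} is one of the following operators $a$ on $\R^2$:
\[
\begin{array}{lll}
\text{friction}&a=\partial(c|s|),\ c\ge0&\text{(type 4)},\\
\text{limiter}&a=\partial I_{\{|s|\le1\}}&\text{(type 3)},\\
\text{ratchet}&a=\partial(cs_1+I_{\{s_1\ge0\}}),\ c\ge0&\text{(type 2)},\\
\text{gyrator}&a(s)=c\,(s_2,-s_1),\ c\in\R&\text{(type 1)}.
\end{array}
\]
An operator of type $i$ is also of every lower type.

\begin{Lem}\label{interp}
Let $G$ be of type $i$, let $(y_j,w_j)\in G$ for $j=1,\dots,n$, and put $m_{lj}=(y_j,w_l)$. There is a maximal monotone operator on $\R^n$ of the form
\begin{equation}\label{T}
T=\sum_kL_k^*\,a_k\,L_k ,
\end{equation}
with finitely many linear maps $L_k:\R^n\to\R^2$ and elements $a_k$ of type $i$, such that $m_j:=(m_{1j},\dots,m_{nj})\in T(e_j)$ for every $j$.
\end{Lem}
\begin{proof}
Let $\Delta$ be the convex hull of $0,e_1,\dots,e_n$.

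\emph{Type 1.} Put $c_l=m_{ll}/2\ge0$, $S_{lj}=(m_{lj}-m_{jl})/2$ and $T\lambda=c+S\lambda+\partial I_\Delta(\lambda)$. We must check that $(m_j-c-Se_j)\cdot(\lambda-e_j)\le0$ at the vertices $\lambda$ of $\Delta$. At $\lambda=0$ this number is $-\frac12(y_j,w_j)$. At $\lambda=e_l$ it is $-\frac12(y_l-y_j,w_l-w_j)$. Both are non-positive.

\emph{Types 2 and 3.} Here $G^{-1}=\partial\Psi$ with $\Psi\ge0$ and $\Psi(0)=0$, and $\Psi$ is even for type 3. Put $c_l=\Psi(w_l)$ and $T=\partial(\sum_lc_l|\lambda_l|+I_Q)$. We take $Q=\Delta$ for type 2 and $Q=\{\sum_l|\lambda_l|\le1\}$ for type 3. For $\lambda\in Q$, convexity gives
\[
\sum_lc_l|\lambda_l|\ge\Psi\Big(\sum_l\lambda_lw_l\Big)\ge c_j+m_j\cdot(\lambda-e_j),
\]
which means that $m_j\in T(e_j)$.

\emph{Type 4.} Put $c_l=m_{ll}$ and $T=\partial(\sum_lc_l|\lambda_l|)$. Since $\pm y_j\in K$ and $w_l$ is normal to $K$ at $y_l$, we have $|m_{lj}|\le c_l$. Thus $m_j\in T(e_j)$.

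In each case $T$ is the subdifferential of a polyhedral function, plus a skew matrix for type 1, so it is maximal monotone. The sum rule for polyhedral functions gives \eqref{T}, as follows. Each term $c_l|\lambda_l|$ is a friction element. Each term $c_l\lambda_l+I_{\{\lambda_l\ge0\}}$ is a ratchet. Each constraint $|\sum_l\pm\lambda_l|\le1$ is a limiter. For these we set the second component of $L_k$ equal to zero. Each entry $S_{lj}$ with $l<j$ is a gyrator acting on $(\lambda_l,\lambda_j)$.
\end{proof}

\section{Networks and assemblies}

\begin{Def}
A {\rm network of type $i$} is a model with $X=\R^n$ and $\|\zeta\|^2=\sum_k\gamma_k|L_k\zeta|^2$, where $\gamma_k>0$ and $L_k:\R^n\to\R^2$ are linear, whose operator $G$ consists of the pairs $(y,\lambda)$ such that
\begin{equation}\label{netG}
(y,\zeta)_X=\sum_kt_k\cdot L_k\zeta\quad\text{for all }\zeta,\qquad\text{for some }t_k\in a_k(L_k\lambda).
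\end{equation}
Here the $a_k$ are finitely many elements of type $i$.
\end{Def}

Networks arise as follows. Let $T$ be a maximal monotone operator of the form \eqref{T}, and let $W$ be an injective linear map from $\R^n$ into a Hilbert space $\tilde X$. Since $W^*W+T$ is onto, the operator $WT^{-1}W^*$ is maximal monotone on $\tilde X$. In a model
\begin{equation}\label{WTW}
(\tilde X,\ \tilde B,\ WT^{-1}W^*)
\end{equation}
the solution has the form $x=W\zeta$, with $W^*(\tilde B^*b-W\zeta)\in T\dot\zeta$.

Choose $\gamma_k>0$ so small that the form $\|W\zeta\|^2-\sum\gamma_k|L_k\zeta|^2$ is non-negative. Write it as a sum of squares, and regard each square as a further friction element with $c=0$. We obtain a network with $\|\zeta\|=\|W\zeta\|$ and $B=\tilde BW$. It has the same response as \eqref{WTW}, and $\|B\|\le\|\tilde B\|$.

\begin{Prop}\label{dense}
Every model of type $i$ is a limit of networks of type $i$. In setting (D) each network can be chosen so that $B\zeta$ is constant on finitely many disjoint open cubes, compactly contained in $\Omega$ and independent of $\zeta$, and vanishes elsewhere.
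\end{Prop}
\begin{proof}
Let $(y_j,w_j)_{j\ge1}$ be dense in $G$, and let $T_n$ be given by Lemma~\ref{interp} for the first $n$ pairs. Put $\tilde X=X\oplus\ell^2$ and
\[
W_n\lambda=\Big(\sum_{l\le n}\lambda_lw_l,\ \lambda/n\Big),\qquad G_n=W_nT_n^{-1}W_n^*,\qquad B_n(x,\xi)=\Pi_nBx .
\]
In setting (P), $\Pi_n$ is the identity. In setting (D), it averages over those cubes of the grid $n^{-1}\mathbb Z^3$ which are compactly contained in $\Omega$, and is zero elsewhere. The $\Pi_n$ are orthogonal projections which converge strongly to the identity.

For $j\le n$ we have $W_n^*(y_j,0)=m_j\in T_n(e_j)$, so that $((y_j,0),(w_j,e_j/n))\in G_n$. Theorem~\ref{crit} now applies with $I_nx=(x,0)$, and the approximating models are of the form \eqref{WTW}.
\end{proof}

\paragraph{Assemblies of rigid bodies.}
An \emph{assembly} is a locally finite triangulation of $\R^3$, some of whose faces carry a \emph{joint}. In setting (P) it is periodic. A joint is a closed disc $D$ in the interior of a face, with unit normal $n$. It is a \emph{weld}, a \emph{slider} or an \emph{active joint}; active joints have $n=e_3$.

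A \emph{motion} is a field $u$ which is rigid on each simplex and whose jump $[u]$ satisfies
\[
[u]=0\ \text{ on welds},\qquad [u]\cdot n=0\ \text{ on sliders and active joints}.
\]
In setting (D) we require $u=0$ outside $\Omega$. In setting (P) we require that $u-Ey$ be periodic for some $E\in\mathcal S^3$, and that $\int_Yu=0$. Faces without a joint impose no condition.

A \emph{body} is a face-connected union of simplices with a weld on every inner face. It moves rigidly. If the relative motion of two bodies is $a+\omega\times x$, then a slider between them imposes exactly
\begin{equation}\label{slider}
\omega\times n=0,\qquad a\cdot n=0,
\end{equation}
wherever the disc is placed.

\begin{Def}\label{realize}
An assembly {\rm realizes} a network if there is a linear bijection $\zeta\mapsto u_\zeta$ from $\R^n$ onto its motions with the following properties.
\begin{itemize}
\item The field $u_\zeta$ is constant on each simplex.
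\item There is one active joint $D_k$ for each element (per period, in setting (P)), and $[u_\zeta]=(L_k\zeta,0)$ on $D_k$.
\item In setting (P), $B\zeta$ is the mean strain $E$ of $u_\zeta$.
\item In setting (D), $B\zeta=u_\zeta$, the active joints lie in $\Omega$, and $u_\zeta$ vanishes on every simplex not contained in $\Omega$.
\end{itemize}
\end{Def}

We first describe assemblies by lists of bodies and joints, and place them in space afterwards. A \emph{register} on a body $P_0$ is a body joined to $P_0$ by two sliders with normals $e_2$ and $e_3$. By \eqref{slider} its motion relative to $P_0$ is a translation $\lambda e_1$, where $\lambda$ is free.

\begin{Lem}\label{wedge}
Suppose that the bodies $P_1,\dots,P_m$ move relative to $P_0$ by translations $a_1,\dots,a_m$, and let $A:(\R^3)^m\to\R^3$ be linear. One can add finitely many bodies and sliders such that every such motion extends in exactly one way. The new bodies translate relative to $P_0$, and one of them does so by $A(a_1,\dots,a_m)$.
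\end{Lem}
\begin{proof}
We subtract the motion of $P_0$. Take three existing bodies, not necessarily distinct, with translations $v_1,v_2,v_3$. Join a new body to them by sliders with linearly independent normals $n_1,n_2,n_3$. By \eqref{slider} the new body does not rotate, and its translation $v$ is determined by
\[
v\cdot n_j=v_j\cdot n_j,\qquad j=1,2,3 .
\]
No condition is imposed on the old bodies. This step performs the following operations, in which all sliders not mentioned are attached to $P_0$.
\begin{itemize}
\item From $v$ we get $(v\cdot e_j)e_j$, using the normals $e_1,e_2,e_3$ and attaching the $j$-th slider to $v$.
\item From $\alpha d$ we get $\alpha d'$, for fixed linearly independent vectors $d,d'$. We take $n_1,n_2\perp d'$ and attach to $\alpha d$ a slider with $n_3\cdot d=n_3\cdot d'\ne0$. Two such steps give any $d'\neq0$.
\item From $\alpha_1e_1,\alpha_2e_2,\alpha_3e_3$ we get $(\alpha_1,\alpha_2,\alpha_3)$, using the normals $e_1,e_2,e_3$.
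\item From $(\alpha,\beta,0)$ we get $(\alpha+\beta)e_1$. We use the normals $e_2,e_3$ and attach to $(\alpha,\beta,0)$ a slider with normal parallel to $e_1+e_2$.
\end{itemize}
Thus we can extract components, multiply them by constants, add them, and combine three results into a vector.
\end{proof}

\paragraph{Placing the bodies.}
In three dimensions any finite list of bodies and joints can be laid out. We use the following two arrangements.

In the first, we are given a body called the \emph{ground}, and some bodies called \emph{blocks}, which are to contain given disjoint closed cubes in $\Omega$. In the rest of $\Omega$, which is connected, choose disjoint tiny cubes, one for each further body and one for each joint. Cut the cube of a joint into two halves by a plane with the prescribed normal. Connect each half to its body by a polygonal arc, and thicken the arcs to thin polyhedral tubes. In general position the arcs are disjoint, and they do not disconnect the remaining space. This remaining space, together with the halves assigned to the ground, is the ground. It contains the exterior of $\Omega$. Finally, triangulate compatibly with all these polyhedra, and place each disc in a face within its cutting plane.

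In the second arrangement the list is periodic. Each cell of a cubic lattice owns one \emph{block} and finitely many further bodies, and joints connect bodies of the same cell or of touching cells. We choose the tiny cubes and the arcs periodically and in general position, so that each body stays within its own cell and the cells touching it. The block is what remains of its cell.

In both arrangements the tiny cubes and the tubes can be given arbitrarily small volume, without changing the linear relations between the motions of the bodies.

\begin{Prop}\label{assembly}
Every network as in Proposition~\ref{dense} is a limit of networks of the same type which are realized by assemblies.
\end{Prop}
\begin{proof}
Let $P_0$ be the ground in setting (D), and the block of the cell $Y$ in setting (P). Put $n$ registers on $P_0$, with coordinates $\zeta_1,\dots,\zeta_n$. By Lemma~\ref{wedge} we can add, for each $k$, a body which translates relative to $P_0$ by $(L_k\zeta,0)$. Join it to $P_0$ by the active joint $D_k$. The condition imposed by this joint already holds.

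In setting (D), add for each cube $Q$ of Proposition~\ref{dense} a body which translates by $(B\zeta)|_Q$. Make it a block containing a slightly smaller concentric cube, and use the first arrangement. The assembly realizes the network with $B$ replaced by $B'\zeta=u_\zeta$. The difference $B'\zeta-B\zeta$ is bounded by $C|\zeta|$, with $C$ independent of the layout, and it is supported in a set of arbitrarily small measure. Thus $\|B'-B\|$ is arbitrarily small, and Theorem~\ref{crit} applies with $I_n=1$.

In setting (P), add for $j=1,2,3$ a body which translates relative to $P_0$ by $(B\zeta)e_j$. Weld it to the block of the cell $Y+e_j$, and use the second arrangement. Let $r_0(y)=a+\Theta y$, with $\Theta$ skew, be the motion of $P_0$. The block of $Y+e_j$ then moves by
\[
r_0(y-e_j)+Ee_j=r_0(y)+(E-\Theta)e_j .
\]
So the three welds say that $E-\Theta=B\zeta$. Since $E$ and $B\zeta$ are symmetric, this means $\Theta=0$ and $E=B\zeta$. The constant $a$ is fixed by $\int_Yu=0$. The network is therefore realized exactly.
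\end{proof}

\section{Discretizing the $\Curl\Curl$-operator}

Proposition~\ref{assembly} applies to the gradient model, but the assemblies it provides have connections across the whole domain. We now show that periodic assemblies with connections between touching cells suffice.

\begin{Theor}\label{periodic}
In setting (D), let $\fm$ be the gradient model with $\mathbb C$, $C_1$, $C_2>0$ and $g$ independent of $x$, where $g$ is of type $i$ and satisfies \eqref{growth}. Then $\fm$ is the limit, as $\eta\to0$, of networks of type $i$ realized by assemblies which coincide with $\eta Y$-periodic assemblies at distance more than $20\eta$ from $\R^3\setminus\Omega$.
\end{Theor}
\begin{proof}
\emph{Step 1: finite elements.} Call a node $z\in\eta\mathbb Z^3$ \emph{interior} if $z+[-5\eta,5\eta]^3\subset\Omega$. Let $X_\eta\subset X$ consist of the continuous piecewise trilinear pairs $(u,p)$ whose nodal values $(u_z,p_z)$ vanish at all other nodes. Let $\bar u,\bar p$ be the piecewise constant functions which equal $u_z,p_z$ on the cell centred at $z$.

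The $L^2$-norms of $p$ and $\bar p$ are uniformly equivalent, and $\|\bar u-u\|_{L^2}\le C\eta\|\nabla u\|_{L^2}$. Testing with smooth functions shows that $\bar p_\eta-p_\eta\rightharpoonup0$ in $L^2$ for bounded sequences. Smooth compactly supported pairs with trace-free $p$ are dense in $X$, by localization, inward translation and mollification. So for each $w=(v,q)\in X$, nodal interpolation provides $w'_\eta=(v'_\eta,q'_\eta)\in X_\eta$ with $w'_\eta\to w$ in $X$ and $\bar q'_\eta\to q$ in $L^2$.

Define $B_\eta(u,p)=\bar u$. Define $G_\eta$ on $X_\eta$ by \eqref{defG}, with $q,q'$ replaced by $\bar q,\bar q'$ and with $\Sigma$ constant on the cells and zero on the cells of non-interior nodes. It is maximal monotone for the same reason as $G$. Let $I_\eta$ be the orthogonal projection onto $X_\eta$. Then $\|B_\eta\|\le\|B\|+C\eta$, and condition (a) of Theorem~\ref{crit} holds.

To check (b), let $(y,w)\in G$, with $w=(v,q)$ and stress $\Sigma$. Choose $(y_\eta,w_\eta)\in G_\eta$, with $w_\eta=(v_\eta,q_\eta)$ and stress $\Sigma_\eta$, such that $y_\eta+w_\eta=I_\eta(y+w)$. Then $w_\eta$ is bounded in $X$, and $\Sigma_\eta$ is bounded in $L^2$ by \eqref{korn} and \eqref{growth}. Hence
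\begin{align*}
\|w_\eta-w\|^2&=(y-y_\eta,\,w_\eta-w'_\eta)+o(1)\\
&=\int_\Omega\big(\Sigma\cdot(q_\eta-q'_\eta)-\Sigma_\eta\cdot(\bar q_\eta-\bar q'_\eta)\big)dx+o(1)\\
&=-\int_\Omega(\Sigma_\eta-\Sigma)\cdot(\bar q_\eta-q)\,dx+o(1)\le o(1).
\end{align*}
Thus $w_\eta\to w$ and $y_\eta\to y$. It follows that $(X_\eta,B_\eta,G_\eta)\to\fm$.

\emph{Step 2: a periodic network.} Fix $\eta$. Let $(\Sigma_j,q_j)_{j\ge1}$ be dense in the graph of $g$, and let $T_n$ be given by Lemma~\ref{interp} for the first $n$ pairs. We take as variables $\zeta=(u_z,\lambda_z)_z$, where $z$ runs over the $N$ interior nodes and $\lambda_z\in\R^n$. Put $p_z=\sum_l(\lambda_z)_lq_l$ and
\[
W\zeta=\big((u,p),(\lambda_z/n)_z\big)\in X_\eta\oplus(\ell^2)^N,\qquad T\zeta=\big(0,\eta^3T_n\lambda_z\big)_z .
\]
Consider the model \eqref{WTW} with $\tilde B((u,p),\xi)=\bar u$. The points of $G_\eta$ whose nodal pairs $(\Sigma_z,q_z)$ are among the $(\Sigma_j,q_j)$ are dense in $G_\eta$. Such a point is approximated by taking $\lambda_z=e_j$ for the corresponding index $j$, as in Proposition~\ref{dense}. By Theorem~\ref{crit}, these models converge to $(X_\eta,B_\eta,G_\eta)$ as $n\to\infty$.

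The energy \eqref{energy} on the cube $z+[0,\eta]^3$ is a non-negative quadratic form, independent of $z$, in the variables
\begin{equation}\label{local}
u_{z'}-u_z\quad\text{and}\quad\lambda_{z'},\qquad z'\in z+\eta\{0,1\}^3 .
\end{equation}
Write it as a sum of squares. Take the weights $\gamma_k$ of the elements of $T_n$ from the term $|\lambda_z|^2/n^2$, and write the remainder of that term as a sum of squares too. The resulting network has the same list of elements at every node, and each map $L_k$ depends only on the variables \eqref{local}.

\emph{Step 3: the assembly.} Let $P_z$ be the block of the cell centred at $z$. For $z'=z+\eta e_j$, link $P_z$ to $P_{z'}$ through two new bodies $P'$ and $P''$. Use sliders with normals $e_2,e_3$ between $P_z$ and $P'$, with normals $e_1,e_3$ between $P'$ and $P''$, and with normals $e_1,e_2$ between $P''$ and $P_{z'}$. By \eqref{slider}, this forces $P_z$ and $P_{z'}$ to have the same rotation. It leaves their relative translation free, and it determines the motions of $P'$ and $P''$.

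Put $n$ registers with coordinates $\lambda_z$ on $P_z$. The variables \eqref{local} are linear functions of the translations, relative to $P_z$, of the nearby blocks and registers. So Lemma~\ref{wedge} allows us to add the active joints of the node $z$, as in Proposition~\ref{assembly}. We do this in the same way in all cells and use the second arrangement.

For each $\zeta$, extended by zero to the non-interior nodes, let $u_\zeta$ be the motion in which $P_z$ translates by $u_z$ and the registers have coordinates $\lambda_z$. Call a simplex \emph{resting} if all these motions vanish on it. On every face between two resting simplices we put a weld, replacing any previous joint. This removes only active joints with $L_k=0$, and it changes the assembly only within distance $20\eta$ of $\R^3\setminus\Omega$. The other simplices lie in $\Omega$.

The new welds tie the blocks and registers of the non-interior nodes to the exterior of $\Omega$. Indeed, such a node lies in a box of non-interior nodes around some point of $\R^3\setminus\Omega$, and all simplices near that point are resting. Hence no block rotates, and the $u_\zeta$ are all the motions.

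Finally, $u_\zeta=\bar u$ on the blocks. As the volume of the other bodies tends to zero, the map $\zeta\mapsto u_\zeta$ converges in norm to $\zeta\mapsto\bar u$. For each $\eta$ we choose $n$ large enough and then this volume small enough.
\end{proof}

\section{The set of homogenized models}

\paragraph{Main result.}
We can now describe the closure.

\begin{Theor}\label{Main}
Consider setting (D) or (P), and let $i\in\{1,2,3,4\}$.
\begin{itemize}
\item[(a)] Every sequence of classical or gradient composites with flow rules of type $i$ and with $\sup\|B_n\|<\infty$ has a subsequence such that $\fm_n\rightharpoonup\fm$, where $\fm$ is a model of type $i$.
\item[(b)] For every model $\fm$ of type $i$ there is one sequence $\fm_n$ of elementary composites of type $i$ such that $\limsup\|B_n\|\le\|B\|$ and
\[
R_n[b]\to R[b]\quad\text{in }C([0,T_e];H)\quad\text{for every load }b .
\]
\end{itemize}
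Thus the limits of elementary composites of type $i$, in the weak or in the strong sense, are exactly the responses of the models of type $i$.
\end{Theor}

\begin{Theor}\label{MainGrad}
Let $\mathbb C$, $C_1$, $C_2>0$ and $g$ be independent of $x$, and let $g$ be of type $i$ on $\mathfrak{sl}(3)$ and satisfy \eqref{growth}. For every small $\eta>0$ there is an elementary composite of type $i$ in $\Omega$, whose coefficients agree with $\eta Y$-periodic ones outside a boundary layer of width $O(\eta)$, with the following property. For every load, the displacements $u_\eta$ of these composites satisfy
\[
u_\eta\to u\quad\text{in }C([0,T_e];L^2(\Omega,\R^3))\quad\text{as }\eta\to0,
\]
where $(u,p)$ solves the gradient plasticity problem \eqref{eq1}--\eqref{eq2} with $u=0$ and $p\times n=0$ on $\partial\Omega$.
\end{Theor}

The geometry and the materials of the periodicity cell depend on $\eta$.

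\begin{Rem}
The rate-independent gradient model with the von Mises rule on $\mathfrak{sl}(3)$ is of type 4. It is thus obtained from classical von Mises phases with kinematic hardening. The Norton--Hoff gradient model with $r\ge1$ is obtained from classical Norton--Hoff phases. For types 1 and 2, Remark~\ref{change} allows us to replace each flow rule by $g_\lambda+\lambda\,\mathrm{id}$. This rule is Lipschitz and strongly monotone, so it satisfies the growth conditions of \cite{Nes13} with exponent $2$.
\end{Rem}

\begin{Rem}
If $\mathbb C$ and $C_1$ are uniformly positive along a sequence, then $\sup\|B_n\|<\infty$ by Korn's inequality, whatever $C_2$ and $g$ may be. So (a) covers oscillating $C_2$ together with rate-dependent non-associative flow. It also restricts the limits. For smooth loads every model satisfies
\[
\int_0^t\big(b_1-b_2,\ \partial_t(R[b_1]-R[b_2])\big)\,ds\ \ge\ \tfrac12\|x_1(t)-x_2(t)\|^2\ \ge\ 0 ,
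\]
and a law which violates this inequality is not in the closure.
\end{Rem}

It remains to replace an assembly by a true composite. We first define the composite and derive estimates for it, and then pass to the limit.

\subsection{Uniform estimates}

Fix a network which is realized by an assembly, and let $h>0$ be small. The \emph{core} $\tau^h$ of a simplex $\tau$ is the set of its points at distance more than $h/2$ from $\partial\tau$. It is a homothetic copy of $\tau$. The \emph{slab} of a joint $D$ is $D^h=D+(-h/2,h/2)n$. Its two flat sides lie on the adjacent cores. We define an elementary composite by
\[
\begin{array}{l|ccc}
&\mu&\kappa&C_1\\\hline
\text{cores}&h^{-1}&h^{-1}&h^{-1}\\
\text{slabs of welds}&1&1&1\\
\text{slabs of sliders}&h^{3/2}&1&h^{3/2}\\
\text{active slabs }D_k^h&1&1&2\gamma_kh/|D_k|\\
\text{elsewhere}&h^{3/2}&h^{3/2}&h^{3/2}
\end{array}
\]
The flow rules will be chosen later. Let $X_h$ be the state space of this composite, with
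\[
\|(u,p)\|_h^2=\int\big(\mu|\dev\sym\nabla u-p|^2+\kappa(\di u)^2+C_1|p|^2\big)dx ,
\]
and let $B_h$ be its output map. In setting (D) we extend $u$ and $p$ by zero. Put
\[
\pi_k(p)=\frac2{|D_k|}\int_{D_k^h}(p_{13},p_{23})\,dx\in\R^2 .
\]
Since $|p|^2\ge2(p_{13}^2+p_{23}^2)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{jensen}
\sum_k\gamma_k|\pi_k(p)|^2\le\|(u,p)\|_h^2 .
\end{equation}

\begin{Lem}\label{est}
Let $h\to0$, and let $x_h=(u_h,p_h)$ be bounded in $X_h$. Then there is $\zeta\in\R^n$ such that, along a subsequence,
\begin{equation}\label{conv}
B_hx_h\to B\zeta\ \text{ in }H,\qquad\pi_k(p_h)\to L_k\zeta\ \text{ for all }k,\qquad\|\zeta\|\le\liminf\|x_h\|_h .
\end{equation}
\end{Lem}
\begin{proof}
Let $|x_h|_0=\|u_h\|_{L^2(\Omega)}$ in setting (D), and $|x_h|_0=\|u_h\|_{L^2(Y)}+|E_h|$ in setting (P). We first assume that $|x_h|_0$ is bounded. In setting (P) we may then also assume that $E_h$ converges.

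The energy bound gives $\|\sym\nabla u_h\|_{L^2}\le Ch^{-3/4}$. By Korn's inequality in $H^1_0$, or for periodic fields, it follows that
\begin{equation}\label{grad}
\|\nabla u_h\|_{L^2}\le Ch^{-3/4}.
\end{equation}
On a core we have $\|\sym\nabla u_h\|_{L^2(\tau^h)}\le Ch^{1/2}$. The Korn and trace constants of $\tau^h$ are uniform in $h$. So, along a subsequence, there are rigid motions $r_\tau$ with $\|u_h-r_\tau\|_{H^1(\tau^h)}\to0$.

Let $\theta_h$ be the homothety from $\tau$ onto $\tau^h$. It moves points by at most $Ch$. By \eqref{grad},
\[
\|u_h-u_h\circ\theta_h\|_{L^2(\tau)}\le Ch\|\nabla u_h\|_{L^2(\tau)}\le Ch^{1/4}.
\]
Thus $u_h$ converges strongly in $L^2_{loc}$ to the field $u$ which equals $r_\tau$ on $\tau$. This field satisfies the boundary or periodicity condition.

Let $D$ be a joint, and let $\varphi\in C_c^\infty(\operatorname{int}D)$ be extended constantly in the normal direction. Denote by $u_h^\pm$ the traces on the flat sides of $D^h$. Then
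\begin{align}
\int_{D^h}\varphi\sym\nabla u_h\,dx&=\int_D\varphi\,(u_h^+-u_h^-)\odot n\,dS-\int_{D^h}u_h\odot\nabla\varphi\,dx\notag\\
&\longrightarrow\int_D\varphi\,[u]\odot n\,dS,\label{ibp}
\end{align}
because $|D^h|\to0$.

On the slab of a weld, $\sym\nabla u_h$ is bounded in $L^2$. The left-hand side of \eqref{ibp} then tends to zero, and $[u]=0$. On the other slabs $\di u_h$ is bounded in $L^2$. Taking the trace in \eqref{ibp}, we get $[u]\cdot n=0$. Hence $u$ is a motion. So $u=u_\zeta$ for some $\zeta$, and $B_hx_h\to B\zeta$.

On an active slab,
\[
\|\sym\nabla u_h-p_h\|_{L^1(D_k^h)}\le Ch^{1/2},\qquad\int_{D_k^h}|1-\varphi|\,|p_h|\,dx\le C\|1-\varphi\|_{L^2(D_k)} .
\]
The second bound uses $\|p_h\|_{L^2(D^h_k)}\le Ch^{-1/2}$. Letting $h\to0$ in \eqref{ibp}, and then $\varphi\to1$ in $L^2(D_k)$, we obtain
\[
\int_{D_k^h}p_h\,dx\to|D_k|\,(L_k\zeta,0)\odot e_3 .
\]
Thus $\pi_k(p_h)\to L_k\zeta$. The last assertion of \eqref{conv} now follows from \eqref{jensen}.

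Suppose finally that $|x_h|_0\to\infty$ along a subsequence. Apply what we have proved to $x_h/|x_h|_0$. The limit has $\|\zeta\|=0$, so $u_\zeta=0$ and $B\zeta=0$. This contradicts the strong convergence of a sequence normalized in $|\cdot|_0$.
\end{proof}

\subsection{Proof of Theorems~\ref{Main} and~\ref{MainGrad}}

Part (a) of Theorem~\ref{Main} is a special case of Theorem~\ref{compact}. For the other assertions it suffices to prove the following claim: \emph{a network of type $i$ which is realized by an assembly is the limit of the composites of the previous subsection, equipped with flow rules admissible for type $i$.}

Indeed, part (b) then follows from Propositions~\ref{dense} and~\ref{assembly} by a diagonal argument. Theorem~\ref{MainGrad} follows in the same way from Theorem~\ref{periodic}, because the composite is periodic wherever the assembly is. To prove the claim we verify the hypotheses of Theorem~\ref{crit}.

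\emph{Step 1: the maps $I_h$.} Let $d_\tau$ be the signed distance to $\partial\tau$, positive inside $\tau$, and put
\[
\psi_\tau=\max\{0,\min\{1,\tfrac12+d_\tau/h\}\},\qquad u^h=\frac{\sum_\tau\psi_\tau\,u_\zeta|_\tau}{\sum_\tau\psi_\tau}.
\]
The denominator is at least $1/2$, so $|\nabla u^h|\le C|\zeta|/h$. On the cores we have $u^h=u_\zeta$, and on each slab $\nabla u^h=[u_\zeta]\otimes n/h$. In setting (D), $u^h$ has compact support in $\Omega$. In setting (P), $u^h-(B\zeta)y$ is periodic, and we subtract the mean of $u^h$ over $Y$.

Let $p^h=(L_k\zeta,0)\odot e_3/h$ on $D_k^h$, and $p^h=0$ elsewhere. Define $I_h\zeta=(u^h,p^h)$.

The cores and the welds carry no energy. On the slabs of the sliders, $\di u^h=0$. These slabs and the remaining soft region have volume $O(h)$, so they contribute $O(h^{3/2}\,h^{-2}\,h)=O(h^{1/2})$. On $D_k^h$ we have $\sym\nabla u^h=p^h$, and the contribution is exactly $\gamma_k|L_k\zeta|^2$. Therefore
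\begin{equation}\label{rec}
\|I_h\zeta\|_h\to\|\zeta\|,\qquad B_hI_h\zeta\to B\zeta,\qquad\pi_k(p^h)=L_k\zeta .
\end{equation}
As $\R^n$ is finite-dimensional, the $I_h$ are uniformly bounded. Lemma~\ref{est}, applied to unit vectors, gives $\limsup\|B_h\|\le\|B\|$.

\emph{Step 2: convergence of forces.} Fix $f\in H$ and vectors $t_k\in\R^2$. Define $y_h\in X_h$ and $y\in\R^n$ by
\[
(y_h,(v,q))_h=(f,B_h(v,q))+\sum_kt_k\cdot\pi_k(q),\qquad(y,\zeta)_X=(f,B\zeta)+\sum_kt_k\cdot L_k\zeta .
\]
Lemma~\ref{est}, applied to $y_h/\|y_h\|_h$, shows that $\limsup\|y_h\|_h\le\|y\|$. By \eqref{rec}, $(y_h,I_hy)_h\to\|y\|^2$ and $\|I_hy\|_h\to\|y\|$. Expanding the square, we obtain
\begin{equation}\label{riesz}
\|y_h-I_hy\|_h\to0 .
\end{equation}
With all $t_k=0$, this completes the proof of condition (a) of Theorem~\ref{crit}.

\emph{Step 3: the flow rules.} Outside the active slabs we take the von Mises rule with $\sy=1$. In $D_k^h$ we need a maximal monotone rule $g_k$ on $\mathcal S^3_0$ such that
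\begin{equation}\label{pairs}
\frac{s\odot e_3}{h}\in g_k\Big(\frac{2\,t\odot e_3}{|D_k|}\Big)\qquad\text{whenever }t\in a_k(s).
\end{equation}
Here vectors of $\R^2$ are regarded as orthogonal to $e_3$, so that $|s\odot e_3|=|s|/\sqrt2$. The following rules have this property.
\begin{itemize}
\item For a friction element, take $g_k=\partial I_{\{|\Sigma|\le\sqrt2c/|D_k|\}}$.
\item For a limiter, take $g_k=(\sqrt2h)^{-1}\partial|\cdot|$.
\item For a ratchet or a gyrator, take
\[
g_k(\Sigma)=\{s\odot e_3/h:\ |D_k|(\Sigma_{13},\Sigma_{23})\in a_k(s)\}.
\]
This operator has the form occurring in \eqref{WTW}. It is therefore maximal monotone, and it is cyclically monotone for a ratchet.
\end{itemize}

Now let $(y,\lambda)$ belong to the graph of the network, with forces $t_k$ as in \eqref{netG}. Put $\Sigma_h=2\,t_k\odot e_3/|D_k|$ on $D_k^h$, and $\Sigma_h=0$ elsewhere. By \eqref{pairs}, the plastic component of $I_h\lambda$ lies in $g(x,\Sigma_h)$ a.e. Moreover,
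\[
\int\Sigma_h\cdot q\,dx=\sum_kt_k\cdot\pi_k(q)\qquad\text{for all }q .
\]
Thus $(y_h,I_h\lambda)\in G_h$, where $y_h$ is the vector of Step 2 with $f=0$. By \eqref{riesz}, condition (b) of Theorem~\ref{crit} holds. The composites therefore converge to the network.

\emph{Step 4: the prescribed list of flow rules.} For types 1 and 2 the rules just chosen are admissible. For type 4 only von Mises rules occur, and a vanishing yield stress can be replaced by a small positive one.

For type 3 only von Mises rules and rules of the form $\nu\,\partial|\cdot|$ occur. The former are resolvent limits of Norton--Hoff rules with $r=1$ and $\nu\to\infty$. The latter are resolvent limits of Norton--Hoff rules with $\sy\to0$ and $r\to0$.

Remark~\ref{change} and one more diagonal argument prove the claim, and with it both theorems. \qed

\end{document}
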